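\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathscr{A}_{\mathbf{a}}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

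\title[Three primes with given primitive roots]
{Three primes with given primitive roots: a proof via square-free denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Koymans and Sofos obtained, under Hooley's Riemann hypothesis, an
asymptotic formula for the number of ways to write an integer as a sum of three
primes with prescribed primitive roots. We give a short proof under the same
hypothesis. Every point of the minor arcs is close to a fraction with
square-free denominator, and at such fractions Hooley's hypothesis is enough to
run the original argument of Hardy and Littlewood. This removes the need for
Kane's three primes theorem for Chebotarev classes. The leading factor appears
directly as a product of local densities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which integers are sums of three primes having $5$ as a primitive root? By
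quadratic reciprocity such a prime is $\pm2\md{5}$, so no multiple of $5$ has
this form. Frei, Koymans and Sofos~\cite{FKS} showed, conditionally, that for
large odd integers congruence obstructions of this kind are the only ones. Our
aim is to give a simpler proof of their main theorem.

For a non-zero integer $a$ and a square-free $k\geq1$, let
$G_{a,k}:=\Q(\zeta_k,a^{1/k})$ be the splitting field of $X^k-a$. As
in~\cite{FKS}, \emph{Hooley's Riemann hypothesis} $\HRH(a)$ is the assertion that
\begin{quote}
the non-trivial zeros of the Dedekind zeta function of $G_{a,k}$ have real part
$1/2$ whenever $k$ is square-free.
\end{quote}

\begin{theorem}[{\cite[Th.~1.1]{FKS}}]\label{thm:main}
Let $\ba=(a_1,a_2,a_3)$ be a triple of non-square integers different from $-1$,
and assume $\HRH(a_i)$ for $i=1,2,3$. Then, as $n\to+\infty$,
\[
V(n):=\sum_{\substack{p_1+p_2+p_3=n\\ \forall i:\ \F_{p_i}^*=\langle a_i\rangle}}
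\prod_{i=1}^3\log p_i=\cA(n)n^2+o(n^2),
\]
where $\cA(n)\geq0$ is given by~\eqref{def:A}. If $\cA(n)>0$, then
$\cA(n)\gg_{\ba}1$.
\end{theorem}

We first recall the earlier work on the two problems that meet here, and say
which parts of it we use. The factor $\cA(n)$ is described in~\S\ref{s:factor}.

\subsection{Primes with a given primitive root}

Let $a\neq-1$ be a non-square integer. Hooley~\cite{Hooley} proved under
$\HRH(a)$ that
\begin{equation}\label{eq:hooley}
\lim_{x\to+\infty}\frac{\#\{p\leq x:\F_p^*=\langle a\rangle\}}{\#\{p\leq x\}}
=\sum_{k=1}^\infty\frac{\mu(k)}{[G_{a,k}:\Q]},
\end{equation}
the series being absolutely convergent. Lenstra~\cite{Lenstra} extended this to
arithmetic progressions, and Moree~\cite{Moree2} evaluated the resulting
densities. The analysis of $\cA(n)$ in~\cite{FKS} is built on Moree's formula.
We need only~\eqref{eq:hooley}, together with the following elementary weight.

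\begin{definition}\label{def:w}
Let $\Delta_a$ be the discriminant of $\Q(\sqrt a)$, let $h_a$ be the largest
$h$ for which $a$ is an $h$th power, and put $\theta_a(k):=\gcd(k,h_a)/k$ for
square-free $k$. Let $b$ be a residue class modulo $m$. We set $w_a(b,m):=0$ if
$\gcd(b,m)>1$, and also if $\Delta_a\mid m$ and the Kronecker symbol
$(\frac{\Delta_a}{b})$ equals $1$. In all other cases,
\[
w_a(b,m):=\prod_{\substack{\ell\mid\gcd(b-1,m)\\ \ell\text{ odd prime}}}
\big(1-\theta_a(\ell)\big).
\]
\end{definition}

This is a truncated form of the heuristic weight studied by
Moree~\cite{Moree1}. A primitive root must be a quadratic non-residue, and
$\theta_a(\ell)$ is the chance that $a$ is an $\ell$th power modulo a prime
$p\equiv1\md{\ell}$.

\subsection{Sums of three primes}

Hardy and Littlewood~\cite{HL} counted sums of three primes under the
generalised Riemann hypothesis. Their argument uses Dirichlet characters to all
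moduli, while $\HRH(a)$ covers only square-free moduli. In~\cite{FKS} this
argument is carried out under a stronger hypothesis on Hecke $L$-functions,
giving a variant~\cite[Th.~1.3]{FKS} with an explicit error term, which we do
not revisit. For Theorem~\ref{thm:main} itself, that paper quotes Kane's three
primes theorem for Chebotarev classes~\cite{Kane}, whose proof transfers
Vinogradov's bilinear method to number fields and requires estimates for
exponential sums with norms of ideals. Frei and Tinkov\'a~\cite{FT} have since
treated general linear constellations under $\HRH$, using the
Green--Tao--Ziegler theory of nilsequences.

Our main observation is that \emph{square-free moduli suffice on the minor
arcs}, because Dirichlet's approximation theorem holds there with a square-free
denominator. This is Lemma~\ref{lem:approx}, whose proof is a standard Fourier
argument. Much finer results on approximation with square-free denominators are
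due to Balog and Perelli~\cite{BP} and Heath-Brown~\cite{HB}, and such
approximations also occur in Guo's work~\cite{Guo} on the Waring--Goldbach
problem.

The second simplification is to impose all the splitting conditions at small
primes at once, and to read the one at $2$ as a congruence. The major arcs then
see only the periodic weight $w_a$. No entanglement of $\sqrt a$ with cyclotomic
fields has to be computed, and the factorisation in~\cite[\S4.1]{FKS} is
replaced by the Chinese remainder theorem.

We keep the overall plan of~\cite{FKS}, which is to truncate Artin's criterion
and control the difference by a sieve. Apart from basic number theory
and~\eqref{eq:hooley}, we quote two classical forms of the prime ideal theorem,
\eqref{eq:SW} and~\eqref{eq:GRH}, and two classical sieve bounds,
\eqref{eq:sieve1} and~\eqref{eq:sieve2}. All of these already enter the
arguments of~\cite{FKS} or~\cite{Kane}. We use no lemma of those papers, no
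three primes theorem and no bilinear estimate.

Recent preprints announce the Riemann hypothesis for all Dedekind zeta
functions; see~\cite{Liu} and its references. We do not rely on them. They would
make Theorem~\ref{thm:main} unconditional, and would allow Dirichlet's theorem
to take the place of Lemma~\ref{lem:approx} in the proof below.

\subsection{The leading factor}\label{s:factor}

Let $D:=\lcm(6,|\Delta_{a_1}|,|\Delta_{a_2}|,|\Delta_{a_3}|)$ and define the
local densities
\begin{equation}\label{def:rho}
\rho_n(m):=\frac{m}{\varphi(m)^3}
\sum_{\substack{b_1,b_2,b_3\md{m}\\ b_1+b_2+b_3\equiv n\md{m}}}
\ \prod_{i=1}^3w_{a_i}(b_i,m).
\end{equation}
The factor in Theorem~\ref{thm:main} is
\begin{equation}\label{def:A}
\cA(n):=\frac12\,\rho_n(D)\prod_{\ell\nmid D}\rho_n(\ell),
\end{equation}
where $\ell$ runs over primes. We check in~\S\ref{s:compare} that it agrees with
the factor defined in~\cite{FKS}. The next theorem is unconditional. Since
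$D\leq6|\Delta_{a_1}\Delta_{a_2}\Delta_{a_3}|$, it contains the lower bound
of~\cite[Th.~1.5]{FKS}.

\begin{theorem}\label{thm:factor}
For $y\geq2$ let $M_y:=D\prod_{\ell\leq y,\,\ell\nmid D}\ell$. Then, uniformly
in $n$,
\begin{equation}\label{eq:limit}
\rho_n(M_y)=2\cA(n)+O_{\ba}(1/y)\quad\text{and}\quad\cA(n)\ll_{\ba}1.
\end{equation}
Moreover, $\cA(n)>0$ if and only if $\rho_n(D)>0$. In that case, with an
absolute implied constant,
\begin{equation}\label{eq:lower}
\cA(n)\gg\frac1{D^2}\prod_{i=1}^3\frac{\varphi(h_{a_i})}{h_{a_i}}.
\end{equation}
\end{theorem}

In the opening example $D=30$, and $w_5(b,30)>0$ exactly when $b$ is prime to
$6$ and $b\equiv\pm2\md{5}$. So the leading factor is positive exactly when
$\gcd(n,10)=1$, as recorded in~\cite[Th.~1.7]{FKS}.

\subsection{Structure of the paper}

In~\S\ref{s:circle} we count representations by primes subject to finitely many
splitting conditions. We deduce Theorem~\ref{thm:main} from this count and
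Theorem~\ref{thm:factor} in~\S\ref{s:hooley}. Theorem~\ref{thm:factor} is proved
in~\S\ref{s:artin}, directly from the definitions.

\begin{notation}
The letters $p$ and $\ell$ denote primes, and $k$ denotes a positive square-free
integer. We write $\e(z):=\exp(2\pi iz)$, and $\|z\|$ for the distance from $z$
to $\Z$. The set of primes that split completely in a number field $K$ is
$\Spl(K)$. We often use the fact that a sum of $\e(jz)$ over consecutive
integers $j$ has modulus at most $1/(2\|z\|)$.
\end{notation}

\section{Ternary Goldbach with finitely many splitting conditions}\label{s:circle}

Fix $y\geq2$ and write $M:=M_y$. In this section $n$ is large in terms of $\ba$
and $y$, and implied constants may depend on $\ba$ and $y$ unless we say
otherwise. Let $\cB_i$ be the set of primes that split completely in none of the
fields $G_{a_i,\ell}$ with $\ell\mid M$. Since $G_{a,k}$ is the compositum of
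the $G_{a,\ell}$ with $\ell\mid k$, we have
\begin{equation}\label{eq:incl}
\mathbf{1}_{\cB_i}=\sum_{k\mid M}\mu(k)\mathbf{1}_{\Spl(G_{a_i,k})}.
\end{equation}

\begin{proposition}\label{prop:finite}
Assume $\HRH(a_1)$. Then
\[
V_y(n):=\sum_{\substack{p_1+p_2+p_3=n\\ \forall i:\ p_i\in\cB_i}}
\prod_{i=1}^3\log p_i
=\frac12\rho_n(M)\big(1+O(1/y)\big)n^2+O_{\ba,y}\Big(\frac{n^2}{\log n}\Big),
\]
where the constant in $O(1/y)$ is absolute.
\end{proposition}

\subsection{Algebraic preliminaries}

We need exact information on $G_{a,k}$ only for odd $k$.

\begin{lemma}\label{lem:algebra}
If $k$ is odd and $k\mid N$, then $[G_{a,k}:\Q]=\varphi(k)/\theta_a(k)$ and
$G_{a,k}\cap\Q(\zeta_N)=\Q(\zeta_k)$.
\end{lemma}

\begin{proof}
Let $F$ be an abelian number field containing $\zeta_k$. Then $FG_{a,k}$ is
generated over $F$ by the real roots $a^{1/\ell}$ with $\ell\mid k$. If
$\ell\mid h_a$, this root is rational. Otherwise $\Q(a^{1/\ell})$ has prime
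degree $\ell$ and is not normal, so it meets $F$ in $\Q$, and
$[F(a^{1/\ell}):F]=\ell$. These degrees are coprime, whence
$[FG_{a,k}:F]=1/\theta_a(k)$. Apply this to $F=\Q(\zeta_k)$ and to
$F=G_{a,k}\cap\Q(\zeta_N)$, noting that $FG_{a,k}=G_{a,k}$ in both cases.
\end{proof}

\subsection{Consequences of the prime ideal theorem}

Let $K=G_{a,k}$ and let $\chi$ be a Dirichlet character modulo $q$, viewed also
as a character of $\Gal(\Q(\zeta_q)/\Q)$. Its restriction to
\[
\Gal\big(\Q(\zeta_q)/K\cap\Q(\zeta_q)\big)\cong\Gal(K(\zeta_q)/K)
\]
corresponds to a primitive Hecke character $\chi_K$ of $K$, which satisfies
$\chi_K(\mathfrak p)=\chi(\mathfrak{Np})$ for $\mathfrak p\nmid q$. Put
$\varepsilon_K(\chi):=1$ if $\chi_K$ is trivial, and $\varepsilon_K(\chi):=0$
otherwise. At most $[K:\Q]$ characters modulo $q$ have $\varepsilon_K(\chi)=1$.
For $x\geq2$ define $E_K(x,\chi)$ by
\[
\sum_{\substack{p\leq x\\ p\in\Spl(K)}}\chi(p)\log p
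=\frac{\varepsilon_K(\chi)}{[K:\Q]}\,x+E_K(x,\chi).
\]
As $K/\Q$ is Galois, the left side differs from
$[K:\Q]^{-1}\sum_{\mathfrak{Nn}\leq x}\Lambda(\mathfrak n)\chi_K(\mathfrak n)$
by $O_K(\sqrt x\log qx)$, so two classical results apply to it. The
Siegel--Walfisz theorem for Hecke characters~\cite{Goldstein} gives,
unconditionally and for every $A>0$,
\begin{equation}\label{eq:SW}
E_K(x,\chi)\ll_{K,A}x(\log x)^{-A}\qquad\text{if }q\leq(\log x)^A.
\end{equation}
The analytic conductor of $\chi_K$ is $O_K(q^{[K:\Q]})$, so the conditional
prime number theorem~\cite[Th.~5.15]{IK} gives
\begin{equation}\label{eq:GRH}
E_K(x,\chi)\ll_K\sqrt x\,(\log qx)^2\qquad
\text{if $L(s,\chi_K)$ satisfies the Riemann hypothesis.}
\end{equation}

\begin{lemma}\label{lem:HRH}
Assume $\HRH(a)$. If $q$ is square-free, then $L(s,\chi_K)$ satisfies the
Riemann hypothesis.
\end{lemma}

\begin{proof}
For an abelian extension $F'/F$ of number fields, $\zeta_{F'}(s)$ is the product
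of the Hecke $L$-functions attached to the characters of $\Gal(F'/F)$. These are
holomorphic for $s\neq1$, so the Riemann hypothesis for $\zeta_{F'}$ passes to
each factor, including $\zeta_F$. Since $\lcm(k,q)$ is square-free, we may apply
this first to the Kummer extension $G_{a,\lcm(k,q)}/K(\zeta_q)$ and then to
$K(\zeta_q)/K$.
\end{proof}

\begin{lemma}\label{lem:AP}
Let $A>0$, let $N\leq(\log n)^A$ be a positive multiple of $M$, and let
$\gcd(b,N)=1$. Then, for $0\leq x\leq n$,
\[
\sum_{\substack{p\leq x,\ p\in\cB_i\\ p\equiv b\md{N}}}\log p
=\frac{w_{a_i}(b,M)}{\varphi(N)}\,x+O_A\big(n(\log n)^{-A}\big).
\]
\end{lemma}

\begin{proof}
Write $a=a_i$. We may assume $x>\sqrt n$. If $(\frac{\Delta_a}{b})=1$, then
every $p\equiv b\md{N}$ splits in $G_{a,2}=\Q(\sqrt a)$, so the sum and the main
term both vanish. Otherwise no such $p$ splits there, and only odd $k$
contribute to~\eqref{eq:incl}.

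Let $k\mid M$ be odd and $K=G_{a,k}$. By Lemma~\ref{lem:algebra}, the characters
modulo $N$ with $\varepsilon_K(\chi)=1$ are the $\varphi(k)$ characters induced
from the modulus $k$, and $\varphi(k)/[K:\Q]=\theta_a(k)$. Orthogonality
and~\eqref{eq:SW} therefore give
\[
\sum_{\substack{p\leq x,\ p\in\Spl(K)\\ p\equiv b\md{N}}}\log p
=\mathbf{1}_{k\mid b-1}\,\frac{\theta_a(k)}{\varphi(N)}\,x
+O_A\big(n(\log n)^{-A}\big).
\]
Multiplying by $\mu(k)$ and summing over odd $k\mid M$ produces the product in
Definition~\ref{def:w}.
\end{proof}

\subsection{Square-free denominators on the minor arcs}

Put
\[
f_i(\alpha):=\sum_{p\leq n,\ p\in\cB_i}(\log p)\e(p\alpha),\qquad
T:=\lceil(\log n)^8\rceil,\qquad R:=T^8.
\]
Let $\Gamma$ be the set of $\gamma\in\Q/\Z$ with denominator at most $R$. The
major arcs $\mathfrak M\subset\R/\Z$ are the union of the disjoint arcs
$\|\alpha-\gamma\|\leq R/n$ with $\gamma\in\Gamma$, and the minor arcs
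$\mathfrak m$ are their complement. Thus
\begin{equation}\label{eq:minor}
\|r\alpha\|>R/n\qquad\text{for all }\alpha\in\mathfrak m
\text{ and all integers }1\leq r\leq R.
\end{equation}

\begin{lemma}\label{lem:approx}
For every $\alpha\in\mathfrak m$ there is a reduced fraction $c/q$ such that $q$
is square-free, $R<q\leq2n/T$ and $\|\alpha-c/q\|\leq1/n$.
\end{lemma}

\begin{proof}
Let $Q:=n/T$ and let $\cS$ be the set of square-free integers in $(Q,2Q]$, so
that $\#\cS\geq Q/2$. For an integer $t$ with $1\leq|t|\leq T^2$, the identity
$\mu^2(m)=\sum_{d^2\mid m}\mu(d)$ gives
\[
\Big|\sum_{m\in\cS}\e(tm\alpha)\Big|
\leq\sum_{d\geq1}\Big|\sum_{Q/d^2<j\leq2Q/d^2}\e(jtd^2\alpha)\Big|
\leq T^3\,\frac nR+\sum_{d>T^3}\frac{2Q}{d^2}\leq\frac{3Q}{T^3}.
\]
Here we used~\eqref{eq:minor} with $r=|t|d^2$ for $d\leq T^3$, and the trivial
bound for $d>T^3$. Opening the square now shows that
\[
\sum_{m\in\cS}\Big|\sum_{t=1}^{T^2}\e(tm\alpha)\Big|^2
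\geq T^2\,\#\cS-3TQ\geq\frac{T^2}{4}\,\#\cS.
\]
So for some $m\in\cS$ the inner sum has modulus at least $T/2$, which forces
$\|m\alpha\|\leq1/T$. Hence $\alpha$ lies within $1/(TQ)=1/n$ of a fraction with
denominator $m$. In lowest terms its denominator $q$ divides $m$, and $q>R$
because $\alpha\notin\mathfrak M$.
\end{proof}

We can now use Gauss sums as Hardy and Littlewood did; compare
also~\cite[\S2.2]{FKS}.

\begin{lemma}\label{lem:minor}
Assume $\HRH(a_1)$. Then $f_1(\alpha)\ll n(\log n)^{-2}$ for all
$\alpha\in\mathfrak m$.
\end{lemma}

\begin{proof}
Take $c/q$ from Lemma~\ref{lem:approx}. For $p\nmid q$ we have
\[
\e(cp/q)=\frac1{\varphi(q)}\sum_{\chi\md{q}}\tau(\overline\chi)\chi(cp),
\]
where the Gauss sums satisfy $|\tau(\overline\chi)|\leq\sqrt q$. Let
$K=G_{a_1,k}$ with $k\mid M$. By Lemma~\ref{lem:HRH}, the bound~\eqref{eq:GRH}
holds for every $\chi$ modulo $q$, and only $O(1)$ of these characters have
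$\varepsilon_K(\chi)=1$. The primes dividing $q$ contribute $O(\log q)$, so for
$x\leq n$ we obtain
\[
\sum_{\substack{p\leq x\\ p\in\Spl(K)}}(\log p)\e(cp/q)
\ll\frac{n\sqrt q}{\varphi(q)}+\sqrt{qn}\,(\log n)^2
\ll\frac{n}{R^{1/3}}+\frac{n(\log n)^2}{\sqrt T}\ll\frac{n}{(\log n)^2}.
\]
By~\eqref{eq:incl} the same bound holds with $\cB_1$ in place of $\Spl(K)$.
Since $\|\alpha-c/q\|\leq1/n$, partial summation replaces $c/q$ by $\alpha$ at
the cost of a constant factor.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

By orthogonality,
\[
V_y(n)=\int_{\R/\Z}f_1(\alpha)f_2(\alpha)f_3(\alpha)\e(-n\alpha)\,\mathrm d\alpha.
\]
We have $\int_{\R/\Z}|f_i|^2\leq\sum_{p\leq n}(\log p)^2\ll n\log n$. By
Lemma~\ref{lem:minor} and the Cauchy--Schwarz inequality, the minor arcs
therefore contribute $O(n^2/\log n)$.

For $\gamma\in\Q/\Z$ define
\[
s_i(\gamma):=\frac1{\varphi(N)}\sum_{b\in(\Z/N\Z)^*}w_{a_i}(b,M)\e(b\gamma),
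\]
where $N$ is any positive multiple of $M$ with $N\gamma=0$. This average does
not depend on $N$, and $|s_i(\gamma)|\leq1$. For $\gamma\in\Gamma$ we may take
$N\leq MR\leq(\log n)^{65}$. Summing Lemma~\ref{lem:AP} over $b$ then gives, for
every $A>0$ and $0\leq x\leq n$,
\begin{equation}\label{eq:mean}
\sum_{p\leq x,\ p\in\cB_i}(\log p)\e(p\gamma)
=s_i(\gamma)x+O_A\big(n(\log n)^{-A}\big).
\end{equation}
Let $u(\beta):=\sum_{m=1}^n\e(m\beta)$. For $|\beta|\leq R/n$, partial summation
yields
\[
f_i(\gamma+\beta)=s_i(\gamma)u(\beta)+O_A\big(Rn(\log n)^{-A}\big).
\]
The major arcs have measure at most $2R^3/n$. Taking $A$ large enough, we find
that they contribute
\begin{equation}\label{eq:major}
\Big(\sum_{\gamma\in\Gamma}\e(-n\gamma)\prod_{i=1}^3s_i(\gamma)\Big)
\int_{-R/n}^{R/n}u(\beta)^3\e(-n\beta)\,\mathrm d\beta
+O\Big(\frac{n^2}{\log n}\Big).
\end{equation}
The same integral over $\R/\Z$ equals $\binom{n-1}{2}$, and
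$|u(\beta)|\leq1/(2\|\beta\|)$. So the integral in~\eqref{eq:major} is
$n^2/2+O(n^2/R^2)$.

It remains to evaluate the sum over $\gamma$. Every $\gamma\in\Q/\Z$ is uniquely
of the form $\gamma'+c/r$, where each prime in the denominator of $\gamma'$
divides $M$, $\gcd(r,M)=1$ and $c\in(\Z/r\Z)^*$. The Chinese remainder theorem
and the Ramanujan sum $\sum_{b\in(\Z/r\Z)^*}\e(bc/r)=\mu(r)$ give
\[
s_i(\gamma)=s_i(\gamma')\frac{\mu(r)}{\varphi(r)}.
\]
To compute $s_i(\gamma')$, choose $N$ with the same prime factors as $M$. The
sum may then be taken over all $b$ modulo $N$, because $w_{a_i}(b,M)$ vanishes
on non-units. The substitution $b\mapsto b+M$ shows that $s_i(\gamma')=0$ unless
$M\gamma'=0$.

Recall that $\sum_{r>z}\varphi(r)^{-2}\ll1/z$, with an absolute constant. Hence
the sum in~\eqref{eq:major} is $O(1)$. Extending it to all of $\Q/\Z$ changes it
by $O(1/R)$, since the new non-zero terms have $r>R/M$. The extended sum
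converges absolutely and equals
\[
\bigg(\sum_{j\md{M}}\e(-nj/M)\prod_{i=1}^3s_i(j/M)\bigg)
\bigg(\sum_{\substack{r\geq1\\ \gcd(r,M)=1}}\frac{\mu(r)}{\varphi(r)^3}
\sum_{c\in(\Z/r\Z)^*}\e(-nc/r)\bigg).
\]
The first factor is $\rho_n(M)$, by orthogonality and~\eqref{def:rho}. In the
second, every $r\neq1$ exceeds $y$. Therefore
\begin{equation}\label{eq:series}
\sum_{\gamma\in\Q/\Z}\e(-n\gamma)\prod_{i=1}^3s_i(\gamma)
=\rho_n(M)\big(1+O(1/y)\big),
\end{equation}
with an absolute implied constant. Together with~\eqref{eq:major}, this proves
the proposition. \qed

\section{From splitting conditions to primitive roots}\label{s:hooley}

\subsection{Discarding a thin set of primes}

We use the upper bound sieve for sums of two primes~\cite[Th.~3.11]{HR} and the
Brun--Titchmarsh inequality~\cite[Th.~6.6]{IK}, in the forms
\begin{align}
\sum_{p+p'=m}\log p\,\log p'
&\ll m\prod_{\ell\mid m}\Big(1+\frac1\ell\Big)\qquad(m\geq1),\label{eq:sieve1}\\
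\sum_{\substack{p\leq n\\ p\equiv b\md{d}}}\log p
&\ll\frac{n}{\varphi(d)}\qquad(1\leq d\leq\sqrt n).\label{eq:sieve2}
\end{align}
The implied constants are absolute. The first bound is trivial for odd $m$, and
the second for $\gcd(b,d)>1$. The next lemma is essentially the case
$\beta=1/2$ of~\cite[Lemma~3.1]{FKS}, with a shorter proof.

\begin{lemma}\label{lem:thin}
Let $\cE$ be a set of primes with $\sum_{p\leq n,\,p\in\cE}\log p\leq\eta n$.
Then, with an absolute implied constant,
\[
\sum_{\substack{p_1+p_2+p_3=n\\ p_1\in\cE}}\prod_{i=1}^3\log p_i\ll\sqrt\eta\,n^2.
\]
\end{lemma}

\begin{proof}
For $1\leq m\leq n$, pairing each divisor $d$ with $m/d$ gives
\[
\prod_{\ell\mid m}\Big(1+\frac1\ell\Big)\leq\sum_{d\mid m}\frac1d
\leq2\sum_{d\mid m,\ d\leq\sqrt n}\frac1d.
\]
We apply~\eqref{eq:sieve1} with $m=n-p_1$ and then~\eqref{eq:sieve2}. The sum in
the lemma is
\[
\ll n\sum_{d\leq\sqrt n}\frac1d
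\sum_{\substack{p<n,\ p\in\cE\\ p\equiv n\md{d}}}\log p
\ll n^2\sum_{d\geq1}\frac1d\min\Big\{\eta,\frac1{\varphi(d)}\Big\}
\leq\sqrt\eta\,n^2\sum_{d\geq1}\frac1{d\sqrt{\varphi(d)}},
\]
and the last series converges.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Fix $y\geq2$, and let $\cE_i$ be the symmetric difference of $\cB_i$ and the set
of primes with primitive root $a_i$. If an odd prime $p$ splits completely in
$G_{a_i,\ell}$, then $\ell\mid p-1$ and $a_i$ is an $\ell$th power modulo $p$.
So every odd prime with primitive root $a_i$ lies in $\cB_i$.

By~\eqref{eq:incl} and~\eqref{eq:SW} with $q=1$, the set $\cB_i$ has density
$\sum_{k\mid M_y}\mu(k)/[G_{a_i,k}:\Q]$ among the primes. We
subtract~\eqref{eq:hooley}, noting that every square-free $k\leq y$ divides
$M_y$. It follows that for all large $n$,
\[
\sum_{p\leq n,\ p\in\cE_i}\log p\leq\eta(y)n,\qquad\text{where}\quad
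\eta(y):=\frac1y+\sum_{j=1}^3\sum_{k>y}\frac{\mu^2(k)}{[G_{a_j,k}:\Q]}.
\]
Applying Lemma~\ref{lem:thin} to each of the three variables gives
$V(n)-V_y(n)\ll\sqrt{\eta(y)}\,n^2$. Proposition~\ref{prop:finite}
and~\eqref{eq:limit} now yield
\[
\limsup_{n\to+\infty}\Big|\frac{V(n)}{n^2}-\cA(n)\Big|
\ll_{\ba}\sqrt{\eta(y)}+\frac1y.
\]
The left side does not depend on $y$, and the right side tends to $0$ as
$y\to+\infty$. This proves the asymptotic formula. The assertion about the size
of $\cA(n)$ follows from~\eqref{eq:lower}. \qed

\section{The Artin factor}\label{s:artin}

\subsection{The proof of Theorem~\ref{thm:factor}}

An exact formula for the factors at primes $\ell\nmid D$, differently
normalised, is given in~\cite[\S4.2]{FKS}. The following estimate is enough
here.

\begin{lemma}\label{lem:local}
For every prime $\ell\nmid D$ and every $n$,
\[
\rho_n(\ell)=(1+\kappa_\ell)\prod_{i=1}^3
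\Big(1-\frac{\theta_{a_i}(\ell)}{\ell-1}\Big),\qquad\text{where}\quad
|\kappa_\ell|\leq\frac{4\ell}{(\ell-2)^3}\leq\frac{20}{27}.
\]
\end{lemma}

\begin{proof}
Note that $\ell\geq5$ and $\Delta_{a_i}\nmid\ell$. On $\Z/\ell\Z$ we have
$w_{a_i}(b,\ell)=1-v_i(b)$, where $v_i(0)=1$, $v_i(1)=\theta_{a_i}(\ell)$ and
$v_i$ vanishes elsewhere. Put $t_i:=1+\theta_{a_i}(\ell)\leq2$ and
\[
v:=\sum_{b_1+b_2+b_3\equiv n\md{\ell}}v_1(b_1)v_2(b_2)v_3(b_3),
\]
so that $0\leq v\leq t_1t_2\leq4$. Expanding the product in~\eqref{def:rho} gives
\[
(\ell-1)^3\rho_n(\ell)
=\ell\Big(\ell^2-\ell\sum_it_i+\sum_{i<j}t_it_j-v\Big)
=\prod_{i=1}^3(\ell-t_i)+(t_1t_2t_3-\ell v).
\]
The last bracket has modulus at most $4\ell$, and $\ell-t_i\geq\ell-2$.
\end{proof}

Since each $\Delta_{a_i}$ divides $D$, Definition~\ref{def:w} shows that
$w_{a_i}(b,M_y)=w_{a_i}(b,D)\prod_{\ell\leq y,\,\ell\nmid D}w_{a_i}(b,\ell)$. By
the Chinese remainder theorem,
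\[
\rho_n(M_y)=\rho_n(D)\prod_{\ell\leq y,\ \ell\nmid D}\rho_n(\ell).
\]
Each factor is a bounded function of $n$, and Lemma~\ref{lem:local} gives
$\rho_n(\ell)=1+O(\ell^{-2})$ uniformly in $n$ whenever
$\ell\nmid Dh_{a_1}h_{a_2}h_{a_3}$. This proves that~\eqref{def:A} converges and
that~\eqref{eq:limit} holds.

The lemma also shows that $\prod_{\ell\nmid D}(1+\kappa_\ell)$ exceeds a
positive absolute constant. The quantity $1-\theta_a(\ell)/(\ell-1)$ equals
$1-\frac1{\ell(\ell-1)}$ if $\ell\nmid h_a$, and
$(1-\frac1\ell)(1-\frac1{(\ell-1)^2})$ if $\ell\mid h_a$. Hence
\[
\prod_{\ell\nmid D}\rho_n(\ell)\gg\prod_{i=1}^3\frac{\varphi(h_{a_i})}{h_{a_i}},
\]
with an absolute implied constant. In particular, $\cA(n)>0$ if and only if
$\rho_n(D)>0$. Finally, every non-zero value of $w_{a_i}(b,D)$ is at least
$\prod_{\ell\mid D}(1-1/\ell)=\varphi(D)/D$. So a single non-zero term
in~\eqref{def:rho} gives $\rho_n(D)\geq D^{-2}$, and~\eqref{eq:lower} follows.
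\qed

\subsection{Comparison with the original series}\label{s:compare}

This subsection is not needed for the proofs above. In~\cite[\S1.3]{FKS} the
leading factor is defined by the absolutely convergent series
\[
\frac12\sum_{k_1,k_2,k_3}\mu(k_1)\mu(k_2)\mu(k_3)
\sum_{\gamma\in\Q/\Z}\e(-n\gamma)\prod_{i=1}^3s_{i,k_i}(\gamma),
\]
where $s_{i,k}(c/q)$ stands for the quantity written there as
$S_{a_i,q,k}(c)/[F_{a_i,q,k}:\Q]$. By Chebotarev's theorem,
\[
s_{i,k}(\gamma)=\lim_{x\to+\infty}\frac1x
\sum_{\substack{p\leq x\\ p\in\Spl(G_{a_i,k})}}(\log p)\e(p\gamma).
\]
Thus~\eqref{eq:incl} and~\eqref{eq:mean} give
$\sum_{k\mid M_y}\mu(k)s_{i,k}(\gamma)=s_i(\gamma)$. The part of the series in
which every $k_i$ divides $M_y$ is therefore one half of~\eqref{eq:series}.
Letting $y\to+\infty$ and using~\eqref{eq:limit}, we see that the series equals
the product~\eqref{def:A}.

\end{document}
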